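# Optimal decay rates for the wave equation with saturated Dirichlet feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the wave equation with saturated Dirichlet feedback, Vanspranghe, Ferrante and Prieur proved that the energy of strong solutions is $O(t^{-2})$ in dimension $2$ and $O(t^{-2/(d-2)})$ in dimension $d\ge3$. Under a weaker geometric hypothesis we prove exponential decay for $d=2$ and the rate $t^{-4/(d-2)}$ for $d\ge3$. The new exponent is optimal for every $d\ge3$, even within their class of domains. For fully actuated, positively curved convex domains, we show that the decay is exponential when $d=3$, and that this can fail for every $d\ge4$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and outward normal $\nu$. Let $\Gamma_0\subset\Gamma$ be nonempty and relatively open. Let $A=-\Delta$ with domain $H^2\cap H^1_0$, and let $D:L^2(\Gamma)\to L^2(\Omega)$ be harmonic extension, so that $D^*A\psi=-\partial_\nu\psi$. We study
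$$
u_{tt}=\Delta u,\qquad u|_\Gamma=-\mathbf 1_{\Gamma_0}\,g(y),\qquad y=D^*u_t=-\partial_\nu A^{-1}u_t. \tag{1}
$$
Throughout, $g:\mathbb R\to\mathbb R$ is nondecreasing, globally Lipschitz, and vanishes exactly at $0$. The state $z=(u,u_t)$ lies in $\mathcal H=L^2\times H^{-1}$, and its energy is
$$E=\tfrac12\|z\|^2=\tfrac12\big(\|u\|_{L^2}^2+\|A^{-1/2}u_t\|_{L^2}^2\big).$$
System (1) reads $z'+\mathcal Az=0$, where
$$\mathcal A(u,v)=\big(-v,\ A[u+D\mathbf 1_{\Gamma_0}g(D^*v)]\big).$$
The domain of $\mathcal A$ consists of the pairs in $L^2\times L^2$ for which the bracket lies in $H^1_0$. Solutions starting in this domain are called *strong*.

### Previous results

Vanspranghe, Ferrante and Prieur [16, Theorem 3.1] assume that $|g(s)|\ge c|s|$ near $0$ and that, for some $x_0$,
$$
\overline{\Gamma_0}\cap\overline{\Gamma\setminus\Gamma_0}=\emptyset,\qquad (x-x_0)\cdot\nu\le0\ \text{ on }\Gamma\setminus\Gamma_0. \tag{M}
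$$
They prove that strong solutions satisfy $E(t)=O(t^{-2/(r-1)})$ with $r=\max(d-1,2)$. To my knowledge this is the best rate known for (1). They ask whether the decay is uniform when $g$ grows linearly, and whether saturation allows very slowly decaying finite-energy solutions.

Later abstract work treats well-posedness and stability of passive systems under monotone feedback [7], and semi-uniform input-to-state stability under saturation, using fractional regularity of the output [13]. For weak *interior* damping, polynomial rates of the type obtained below go back to Nakao [14], and exponential decay in dimension two is due to Martinez and Vancostenoble [12].

### New results

We assume that, for some $q\in[0,1]$ and $c_0>0$,
$$
|g(s)|\ge c_0\min(|s|,|s|^q). \tag{G}
$$
For $q=0$ this is the hypothesis of [16], and it includes saturations.

We replace (M) by exact observability: there are $T_0$ and $C$ such that every finite-energy solution of $\varphi_{tt}=\Delta\varphi$, $\varphi|_\Gamma=0$, satisfies
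$$
\|\nabla\varphi(0)\|_{L^2}^2+\|\varphi_t(0)\|_{L^2}^2\le C\int_0^{T_0}\!\!\int_{\Gamma_0}|\partial_\nu\varphi|^2. \tag{O}
$$
The second condition in (M) alone implies (O) [11]. In particular, (O) holds when $\Gamma_0=\Gamma$. It also holds under the geometric control hypotheses of [3].

For a strong solution with initial state $z_0$, put $M=\|z_0\|+\|\mathcal Az_0\|$. For $\delta>2$ and $q<1$, put
$$\gamma(\delta)=\frac4{(\delta-2)(1-q)}.$$
The constants $C,c>0$ in Theorems 1 and 2 depend only on $\Omega,\Gamma_0,g,q$.

**Theorem 1.** *Assume (G) and (O). If $d\ge3$ and $q<1$, every strong solution satisfies*
$$
E(t)\le CM^2\Big(1+\frac t{(1+M)^{1-q}}\Big)^{-\gamma(d)}. \tag{2}
$$
*If $d=2$ or $q=1$, every strong solution satisfies*
$$
E(t)\le CE(0)\exp\Big(-\frac{ct}{(1+M)^{1-q}}\Big). \tag{3}
$$
*When $q=1$, the bound $E(t)\le CE(0)e^{-ct}$ holds for all data in $\mathcal H$.*

**Theorem 2.** *Assume (G). Let $\Omega\subset\mathbb R^3$ be convex with positive principal curvatures, and let $\Gamma_0=\Gamma$. Then every strong solution satisfies (3).*

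**Theorem 3.** *For every $d\ge2$ there are two configurations $(\Omega,\Gamma_0)$:*

* *(A) one satisfying (M), for which we set $\delta=d$;*
* *(B) one with $\Omega$ convex with positive principal curvatures and $\Gamma_0=\Gamma$, for which we set $\delta=(d+1)/2$.*

*They have the following properties whenever $0\le q<1$ and*
$$|g(s)-g(s')|\le C|s-s'|^q\qquad(s\ne s'). \tag{4}$$

1. *If $\delta>2$, some strong solution satisfies $\limsup_{t\to\infty}t^{\gamma'}E(t)=\infty$ for every $\gamma'>\gamma(\delta)$.*
2. *For every positive function $m(t)\to0$, some solution with data in $\mathcal H$ satisfies $\limsup_{t\to\infty}E(t)/m(t)=\infty$.*

For $q=0$, condition (4) says that $g$ is bounded. For every $q$, the function $\operatorname{sgn}(s)\min(|s|,|s|^q)$ satisfies both (G) and (4). Thus the exponent in (2) cannot be increased. For saturation, the results compare as follows.

| Setting | Rate in [16] | This paper |
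|---|---|---|
| $d=2$ | $t^{-2}$ | exponential |
| $d\ge3$ | $t^{-2/(d-2)}$ | $t^{-4/(d-2)}$, optimal exponent |
| $d=3$, positively curved convex, $\Gamma_0=\Gamma$ | $t^{-2}$ | exponential |

The case $q=1$ of Theorem 1 answers the first question from [16] recalled above. Part 2 of Theorem 3 answers the second on the domains constructed here. For convex domains with $d\ge4$, I do not determine the best exponent; it lies between $\gamma(d)$ and $\gamma((d+1)/2)$.

**Methods.** We compare damped and undamped solutions, following Haraux [6] and Ammari–Tucsnak [2]. With known linear estimates, this already suffices for $q=1$. For $q<1$ we smooth in time at a scale set by the current energy, as in the frequency-splitting proof of Nash's inequality. Theorem 2 also uses the boundary integral equation satisfied by normal derivatives. Theorem 3 uses Gaussian beam quasimodes, in the tradition of [15], with the boundary tuned so that their frequencies form an arithmetic progression.

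## 2. Preliminaries

**The nonlinear semigroup** [16, Theorem 2.1]. The operator $\mathcal A$ is densely defined, and $-\mathcal A$ generates a contraction semigroup $S_t$ on $\mathcal H$. Along a strong solution, $\|\mathcal Az(t)\|\le\|\mathcal Az_0\|$, so $z$ is $M$-Lipschitz in time. Moreover
$$E'=-\int_{\Gamma_0}g(y)y.$$

**Linear well-posedness.** For $f\in L^2((0,T)\times\Gamma)$, the solution of $u_{tt}+Au=ADf$, which is the wave equation with $u|_\Gamma=f$, satisfies
$$
\sup_{[0,T]}\|z\|+\|\partial_tD^*u\|_{L^2((0,T)\times\Gamma)}\le C_T\big(\|z_0\|+\|f\|_{L^2}\big). \tag{5}
$$
The state estimate and the case $f=0$ are in [9]. The boundary-to-boundary estimate is in [1] and [10].

A solution $Z=(U,U_t)$ with $f=0$ is called *free*, and $\partial_tD^*U$ is its *output*. Its norm in $\mathcal H$ is constant. Applying (O) to $\varphi=A^{-1}U_t$, for which $\varphi_t=-U$, gives
$$
\|Z(0)\|\le C\|\partial_tD^*U\|_{L^2(I\times\Gamma_0)}\quad\text{for every interval $I$ of length }T_0. \tag{6}
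$$

Fix an even function $0\le\rho\in C_c^\infty(-1,1)$ with integral $1$. For $\lambda\ge1$, let $R_\lambda$ be convolution in time with $\rho_\lambda(t)=\lambda\rho(\lambda t)$. Put $p=1+q$.

Fix $T>2$ and a strong solution $z$, and write
$$J=E(0)-E(T)=\int_0^T\!\!\int_{\Gamma_0}g(y)y.$$
Let $Z$ be the free solution with $Z(0)=z_0$, and let $\eta$ be its output. Then $Z_\lambda=R_\lambda Z$ is free, has output $Y=R_\lambda\eta$, and satisfies $\|Z_\lambda(0)\|\le\|z_0\|$.

**Lemma 4.** *Assume (G). There are $y_1,y_2\in L^2(\mathbb R\times\Gamma_0)$ with $y_1+y_2=\mathbf 1_{(0,T)}\eta$ and*
$$\|y_1\|_{L^2}\le CJ^{1/2},\qquad\|y_2\|_{L^p}\le CJ^{1/p}.$$
*In particular, $Y=R_\lambda y_1+R_\lambda y_2$ on $(1,T-1)\times\Gamma_0$. Furthermore,*
$$
\|z_0\|\le\|Z_\lambda(0)\|+M/\lambda+CJ^{1/2}. \tag{7}
$$

*Proof.* Since $g(s)^2\le\operatorname{Lip}(g)\,g(s)s$, applying (5) to $z-Z$ gives
$$\sup_{[0,T]}\|z-Z\|+\|y-\eta\|_{L^2((0,T)\times\Gamma)}\le CJ^{1/2}.$$
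On $(0,T)\times\Gamma_0$, set
$$y_1=(\eta-y)+y\mathbf 1_{\{|y|\le1\}},\qquad y_2=y\mathbf 1_{\{|y|>1\}},$$
and extend both by zero. Their bounds follow from (G).

For $|s|\le1/\lambda$, the Lipschitz bound on $z$ gives $\|Z(1+s)-Z(1)\|\le M/\lambda+CJ^{1/2}$. Averaging against $\rho_\lambda$ and using conservation of the free norm proves (7). ∎

**Lemma 5.** *Let $\delta\ge2$. Suppose that, for some $T$ and $C_1\ge1$, all strong solutions satisfy*
$$
\|z_0\|\le C_1\big(M/\lambda+J^{1/2}+\lambda^{\delta(1/p-1/2)}J^{1/p}\big)\qquad\text{for all }\lambda\ge1. \tag{8}
$$
*Then (3) holds if $\delta=2$ or $q=1$. Otherwise (2) holds with exponent $\gamma(\delta)$.*

*Proof.* We may apply (8) starting at time $mT$ with the same $M$, because $\|z(t)\|+\|\mathcal Az(t)\|\le M$. If $N=\|z(mT)\|$ vanishes, the solution stays zero. Otherwise take $\lambda=2C_1M/N\ge1$ and absorb the first term. This gives
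$$
E(mT)-E((m+1)T)\ge c\min\big\{N^2,\ N^{1+q}(N/M)^{\delta(1-q)/2}\big\}.
$$
Set $X_m=\|z(mT)\|^2/M^2\le1$ and $\vartheta=(\delta-2)(1-q)/4$. Then
$$X_m-X_{m+1}\ge\kappa X_m^{1+\vartheta},\qquad\kappa=c(1+M)^{q-1}.$$
If $\vartheta=0$, we get $X_m\le e^{-\kappa m}X_0$. If $\vartheta>0$, convexity gives $X_{m+1}^{-\vartheta}-X_m^{-\vartheta}\ge\vartheta\kappa$, so $X_m\le(1+\vartheta\kappa m)^{-1/\vartheta}$. Monotonicity of $E$ handles intermediate times. ∎

## 3. Proof of Theorem 1

Take $T=T_0+2$ and $\Sigma=(1,T-1)\times\Gamma_0$. By the spectral theorem,
$$Y=-\partial_\nu\varphi_\lambda,\qquad\varphi_\lambda=\hat\rho(\sqrt A/\lambda)A^{-1}U_t.$$
Since $\hat\rho$ is a Schwartz function, elliptic regularity gives $\|\varphi_\lambda(t)\|_{H^{1+m}}\le C_m\lambda^m\|z_0\|$ for every integer $m\ge0$. Apply the Gagliardo–Nirenberg inequality
$$\|v\|_{C(\overline\Omega)}\le C\|v\|_{L^2}^{1/2}\|v\|_{H^d}^{1/2}$$
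to $v=\nabla\varphi_\lambda(t)$. It yields $\|Y\|_{L^\infty(\Sigma)}\le C\lambda^{d/2}\|z_0\|$. Also $\|Y\|_{L^2(\Sigma)}\le C\|z_0\|$ by (5). Hence
$$\|Y\|_{L^{p'}(\Sigma)}\le C\lambda^{d(1/p-1/2)}\|z_0\|.$$
By (6), Lemma 4 and Hölder's inequality,
$$
\|Z_\lambda(0)\|^2\le C\int_\Sigma Y\,(R_\lambda y_1+R_\lambda y_2)\le C\|z_0\|\big(J^{1/2}+\lambda^{d(1/p-1/2)}J^{1/p}\big).
$$
Together with (7) and Young's inequality, this proves (8) with $\delta=d$. Lemma 5 gives (2) and (3). For $q=1$ the estimate does not involve $M$, so it extends to $\mathcal H$ by density and contractivity. ∎

## 4. Proof of Theorem 2

We prove (8) with $\delta=2$, although $d=3$. For distinct $x,x'\in\Gamma$, write
$$r=|x-x'|,\qquad b(x,x')=\frac{\nu(x)\cdot(x-x')}{2\pi r^2}.$$
The function $b$ is bounded because $\Gamma$ is smooth. Let $K_k$ be twice the adjoint Helmholtz double-layer operator. Its kernel is
$$2\,\partial_{\nu(x)}\frac{e^{ikr}}{4\pi r}=b(x,x')\,e^{ikr}\,(ik-1/r).$$

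We use a theorem of Galkowski ([4, Chapter 4], restated in [5, Theorem 3.1]): *for a smooth convex domain with positive principal curvatures, $\sup_{k\ge1}\|K_k\|_{L^2(\Gamma)\to L^2(\Gamma)}<\infty$.* The bound extends to all real $k$, by Schur's test for $|k|\le1$ and by conjugation for $k\le-1$.

Define
$$
\mathcal KF(t,x)=-\int_\Gamma b(x,x')\Big(F_t(t-r,x')+\frac{F(t-r,x')}r\Big)\,dx'.
$$
Then $\mathcal K(e^{-ikt}f)=e^{-ikt}K_kf$. By Plancherel's theorem, $\mathcal K$ extends to a bounded operator on $L^2(\mathbb R\times\Gamma)$.

If $A\psi=k^2\psi$, Green's formula represents $\psi$ as the single-layer potential of $\partial_\nu\psi$. The jump relation then gives $\partial_\nu\psi=K_{\pm k}\partial_\nu\psi$. The eigenfunction expansion of $Y$ converges uniformly together with its time derivative, since $\hat\rho$ is Schwartz. Therefore
$$Y=\mathcal KY. \tag{9}$$

For $0<\epsilon<1$, split $\mathcal K=\mathcal K^0+\mathcal K^1$, where
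$$\mathcal K^0F(t,x)=-\int_{r<\epsilon}b(x,x')\,r^{-1}F(t-r,x')\,dx'.$$
Minkowski's inequality and Schur's test give $\|\mathcal K^0\|_{L^2\to L^2}\le C\epsilon$. Thus $\mathcal K^1$ is bounded on $L^2$, uniformly in $\epsilon$.

The space-time kernel of $\mathcal K^1R_\lambda$ is
$$-b(x,x')\big[\rho_\lambda'(t-t'-r)+\mathbf 1_{\{r\ge\epsilon\}}r^{-1}\rho_\lambda(t-t'-r)\big].$$
It is bounded by $C_\epsilon\lambda^2$. By the Riesz–Thorin theorem,
$$\|\mathcal K^1R_\lambda\|_{L^p\to L^{p'}}\le C_\epsilon\lambda^{4(1/p-1/2)}. \tag{10}$$

Let $L=\operatorname{diam}\Omega$, $T=T_0+L+2$ and $\Sigma=(L+1,T-1)\times\Gamma$. The value $\mathcal KF(t)$ involves only times in $[t-L,t]$. Hence (9) and Lemma 4 give, on $\Sigma$,
$$Y=W+\mathcal K^1R_\lambda y_2,\qquad W=\mathcal K^0R_\lambda(y_1+y_2)+\mathcal K^1R_\lambda y_1.$$
By (5), $\|y_1+y_2\|_{L^2}\le C\|z_0\|$, so $\|W\|_{L^2}\le C\epsilon\|z_0\|+CJ^{1/2}$.

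We now have two decompositions of $Y$. Multiplying them and using (10), we obtain
$$
\int_\Sigma(Y-W)(Y-R_\lambda y_1)=\int_\Sigma(\mathcal K^1R_\lambda y_2)(R_\lambda y_2)\le C_\epsilon\lambda^{4(1/p-1/2)}J^{2/p}.
$$
Expanding the left side and using Young's inequality gives
$$\|Y\|_{L^2(\Sigma)}\le C\epsilon\|z_0\|+CJ^{1/2}+C_\epsilon\lambda^{2(1/p-1/2)}J^{1/p}.$$
Combine this with (6) and (7), and fix $\epsilon$ small enough to absorb the first term. This proves (8) with $\delta=2$, and Lemma 5 completes the proof. ∎

## 5. Proof of Theorem 3

The following linear statement is proved in Section 6.

**Proposition 6.** *There are configurations of types (A) and (B) with the following property. There exist $\lambda_j\to\infty$ and $w_j\in H_0^1$ with*
$$\|w_j\|_{L^2}=1,\qquad\|w_j\|_{H^1_0}\le C\lambda_j,$$
*such that the output $\eta_j$ of the free solution with data $(w_j,0)$ satisfies, for $1\le p\le2$,*
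$$
\sup_{0\le t\le\lambda_j^d}\|\eta_j\|_{L^p((t,t+1)\times\Gamma_0)}\le\lambda_j^{-\delta(1/p-1/2)+o(1)}. \tag{11}
$$

**A comparison estimate.** Let $v\in H^1_0$ and $c>0$. The data $(v,0)$ and $(v+cw_j,0)$ belong to the domain of $\mathcal A$. Let $z,\tilde z$ be the corresponding strong solutions, with outputs $y,\tilde y$. Let $Z$ be the free solution with data $(cw_j,0)$. Put $\xi=\tilde y-y$ and $G=g(\tilde y)-g(y)$.

The difference $\tilde z-z-Z=(V,V_t)$ is Lipschitz in $\mathcal H$ and satisfies $V_{tt}=-A(V+D\mathbf 1_{\Gamma_0}G)$. Since $G\xi\ge0$,
$$
\frac12\frac d{dt}\|\tilde z-z-Z\|^2=-\int_{\Gamma_0}G\,(\xi-c\eta_j)\le\int_{\Gamma_0}|G|\,\big(|c\eta_j|-|\xi|\big).
$$
The last integrand is nonpositive where $|\xi|\ge|c\eta_j|$. Elsewhere it is at most $C|c\eta_j|^{1+q}$, by (4).

Choose $\varepsilon_j\to0$ with $\lambda_j^{\varepsilon_j}\to\infty$, slowly enough to absorb the constants and the $o(1)$ in (11). Then, for $1\le t\le\lambda_j^d$,
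$$\|\tilde z(t)-z(t)-Z(t)\|^2\le c^{1+q}\,t\,\lambda_j^{-\delta(1-q)/2+\varepsilon_j}.$$
Suppose that $c_j\to0$ and $t_j\in[1,\lambda_j^d]$ satisfy
$$c_j^{q-1}\,t_j\,\lambda_j^{-\delta(1-q)/2+\varepsilon_j}\to0. \tag{12}$$
Since $\|Z(t)\|=c$, we obtain, for all large $j$ and every $v\in H_0^1$,
$$\|S_{t_j}(v+c_jw_j,0)-S_{t_j}(v,0)\|\ge c_j/2. \tag{13}$$

**A single slow solution.** Pass to a subsequence with $\sum_{i>j}c_i\le c_j/8$. By (13), we can choose $\iota_j\in\{0,1\}$ inductively so that $v_j=\sum_{i\le j}\iota_ic_iw_i$ satisfies $\|S_{t_j}(v_j,0)\|\ge c_j/4$. Let $u_0=\lim v_j$ in $L^2$. By contractivity, the solution with data $(u_0,0)$ satisfies
$$E(t_j)\ge c_j^2/128.$$

For part 1, take
$$c_j=\lambda_j^{-1-\varepsilon_j},\qquad t_j=\lambda_j^{2/\gamma(\delta)-3\varepsilon_j}.$$
The expression in (12) is at most $\lambda_j^{-\varepsilon_j}$. Also $c_j\|w_j\|_{H_0^1}\to0$, so we may choose the subsequence to make these norms summable. Then $u_0\in H_0^1$, the solution is strong, and $E(t_j)\ge t_j^{-\gamma(\delta)-o(1)}$.

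For part 2, take $t_j=\log\lambda_j$ and $c_j=\max\{1/t_j,\ m(t_j)^{1/4}\}$. Then (12) holds and $E(t_j)/m(t_j)\to\infty$. ∎

## 6. Proof of Proposition 6

We construct short pulses that travel between two nearly spherical mirrors for a very long time without spreading. In case (A), the pulse meets $\Gamma_0$ only at its focus.

Put $n=d-1$, and let $\mathbb S$ be the unit sphere of $\mathbb R^d$. For $f\in C^\infty(\mathbb S)$, $\theta\in\mathbb S$ and $\tau\ge1$, stationary phase [8, Theorem 7.7.5] gives
$$
\int_{\mathbb S}e^{i\tau\theta\cdot\omega}f(\omega)\,d\omega=\Big(\frac{2\pi}\tau\Big)^{n/2}\sum_\pm e^{\pm i(\tau-n\pi/4)}\sum_{l<N}\Big(\frac{\pm i}\tau\Big)^l(L_lf)(\pm\theta)+O\big(\tau^{-N}\|f\|_{C^{2N}}\big), \tag{14}
$$
where
$$L_l=\frac1{2^l\,l!}\prod_{m=1}^l\Big(-\Delta_{\mathbb S}+\frac{(d-2)^2}4-\Big(m-\frac12\Big)^2\Big).$$
The differential operators $L_l$ are identified by taking $f$ to be a spherical harmonic, in which case (14) is Hankel's expansion of a Bessel function.

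### 6.1. Tuning the mirror

Fix an axis $e\in\mathbb S$, and write $s=s(\omega)=1-e\cdot\omega\in[0,2]$.

**Lemma 7.** *For every $N\ge2$ there are real polynomials $F(\sigma,a,h)$ and $Q(s,a)$, with $F(\sigma,0,0)=1$ and $Q(0,a)=0$, with the following property. For small $a,h>0$, set*
$$k=\frac1{ah},\qquad f^0=e^{-s/h}F(s/h,a,h),\qquad r=1+a^2Q(s,a).$$
*Then, uniformly on $\mathbb S$,*
$$
\operatorname{Im}\Big[e^{i(k(r-1)-na/2)}\sum_{l<N}\Big(\frac i{kr}\Big)^lL_lf^0\Big]=O\big((a+h)^N\big). \tag{15}
$$

*Proof.* On functions of $\sigma=s/h$,
$$h\Delta_{\mathbb S}=(2\sigma-h\sigma^2)\partial_\sigma^2+n(1-h\sigma)\partial_\sigma.$$
Thus $B_l=e^\sigma h^lL_le^{-\sigma}$ is a differential operator in $\sigma$ whose coefficients are real polynomials in $(\sigma,h)$. We have $B_0=1$ and
$$B_1|_{h=0}=\mathcal N-\sigma+n/2,\qquad\mathcal N=-\sigma\partial_\sigma^2+(2\sigma-n/2)\partial_\sigma.$$
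Write
$$F=\sum_{m+j<N}F_{mj}(\sigma)a^mh^j,\qquad V=h^{-1}Q(h\sigma,a)=\sum_{m+j<N}Q_{mj}\,a^mh^j\sigma^{j+1}.$$
The left side of (15) equals $e^{-\sigma}\mathcal G$, where
$$\mathcal G=\operatorname{Im}\Big[e^{ia(V-n/2)}\sum_{l<N}(ia)^l(1+a^2hV)^{-l}B_lF\Big].$$
The Taylor series of $\mathcal G$ in $(a,h)$ is divisible by $a$, and its coefficients are real polynomials in $\sigma$. The series $\mathcal G/a$ equals $(\mathcal N+V-\sigma)F$ plus terms carrying an explicit factor $a$ or $h$.

Choose $F_{00}=1$ and $Q_{00}=1$, so that the constant term vanishes. For $0<m+j<N$, the coefficient of $a^mh^j$ in $\mathcal G/a$ is
$$\mathcal NF_{mj}+Q_{mj}\sigma^{j+1}+P_{mj},$$
where the polynomial $P_{mj}$ depends only on choices of lower total degree. Now
$$\mathcal N\sigma^l=2l\sigma^l-l(l-1+n/2)\sigma^{l-1}\qquad(l\ge1).$$
So, modulo $\mathcal N(\mathbb R[\sigma])$, each monomial is congruent to a positive constant. Consequently
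$$\mathbb R[\sigma]=\mathcal N(\mathbb R[\sigma])+\mathbb R\sigma^{j+1},$$
and all these coefficients can be made zero by induction.

Finally, apply Taylor's formula along $(ta,th)$, $0\le t\le1$, with $\sigma$ fixed. Since $th\sigma\le2$, the denominator $1+(ta)^2Q(th\sigma,ta)$ is at least $1/2$ for small $a$. The derivatives in the remainder are therefore bounded by a polynomial in $\sigma$, which is absorbed by $e^{-\sigma}$. ∎

### 6.2. Beams and pulses

Fix the following data:

* a closed cap $\mathcal C\subset\{\omega_d>1/2\}$ centred at $e$, and a smooth real cutoff $\chi$ supported in $\mathcal C$ and equal to $1$ near $e$;
* $\epsilon\in(0,1/2)$ and $\alpha\in\{\epsilon,1-\epsilon\}$;
* an integer $N\ge30d/\epsilon$, and the polynomials $F,Q$ of Lemma 7;
* a nonzero real function $\beta\in C_c^\infty(1,2)$.

Constants in this subsection may depend on these data, but not on the large parameter $\lambda$.

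For $k\in[\lambda,2\lambda]$, put $a=\lambda^{-\alpha}$ and $h=1/(ka)\asymp\lambda^{\alpha-1}$. Define
$$
f_k=\chi f^0,\qquad\phi_k(x)=\int_{\mathbb S}\cos(kx\cdot\omega)f_k(\omega)\,d\omega,\qquad\mu=a^2\chi\,Q(s,a).
$$
The function $\phi_k$ is even, solves $(\Delta+k^2)\phi_k=0$, and satisfies $\|\phi_k\|_{C^l}\le C\lambda^l$. The mirror profile $\mu$ is independent of $k$, and tends to $0$ in $C^\infty(\mathbb S)$ as $\lambda\to\infty$.

Define the frequency set, the spot, and the pulse by
$$
\Lambda=\big\{k\in[\lambda,2\lambda]:e^{i(k-n\pi/4)}=-ie^{-ina/2}\big\},\qquad\Theta=\big\{\omega:s(\omega)\le\lambda^{\alpha-1+\epsilon/2}\big\},
$$
$$
P(t,x)=\sum_{k\in\Lambda}\beta(k/\lambda)\,\frac{\sin kt}k\,\nabla\phi_k(x).
$$
The set $\Lambda$ is an arithmetic progression with step $2\pi$, and $\Theta$ shrinks to $e$. Put $\varpi(t)=(1+\lambda\operatorname{dist}(t,\mathbb Z))^{-2}$.

**Lemma 8.** *For large $\lambda$ and $k\in\Lambda$, the following hold.*

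*(a) If $1/2\le r\le2$ and $\theta\notin\Theta\cup(-\Theta)$, then $|\phi_k(r\theta)|+\lambda^{-1}|\nabla\phi_k(r\theta)|\le C\lambda^{-30d}$.*

*(b) If $\theta\in\Theta$, then $|\phi_k((1+\mu(\theta))\theta)|\le C\lambda^{-30d}$.*

*(c) The integral of $\phi_k^2$ over $\{r\theta:\frac12<r<\frac34,\ \theta\in\Theta\}$ is at least $C^{-1}\lambda^{-n+(\alpha-1)n/2}$.*

*(d) If $\alpha=1-\epsilon$, then $|P(t,(x',0))|\le C\lambda^{1+(d+2)\epsilon}\,\varpi(t)\,(1+\lambda|x'|)^{-d}$.*

*(e) If $\alpha=\epsilon$ and $\theta\in\Theta$, then $|P(t,(1+\mu(\theta))\theta)|\le C\lambda^{1-n/2+(d+3)\epsilon}\,\varpi(t)$.*

*Proof.* Since $|\nabla s|^2\le2s$, and $k\partial_k=-h\partial_h$ at fixed $a$ and $s$, we have
$$|\nabla^l(k\partial_k)^mf_k|\le C_{lm}\,h^{-l/2}e^{-\sigma/2}. \tag{16}$$
With $\tau=kr$, the remainder in (14) is therefore $O(a^N)=O(\lambda^{-30d})$. This holds both for $f_k$ and for the components of $\omega f_k$.

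Outside $\Theta$ we have $\sigma\ge\lambda^{\epsilon/2}$, so (14) and (16) prove (a).

For $\theta\in\Theta$, we have $f_k=f^0$ near $\theta$ and $f_k=0$ near $-\theta$. Take the real part of (14). The definition of $\Lambda$ turns the main term into $(2\pi/kr)^{n/2}$ times the left side of (15). This proves (b).

On $\{s\le h\}\subset\Theta$, which has measure comparable to $h^{n/2}$, we have $f_k\ge c>0$ and
$$\phi_k(r\theta)=(2\pi/kr)^{n/2}\big(f_k(\theta)\cos(kr-n\pi/4)+o(1)\big).$$
Integration proves (c).

For (d) and (e), write
$$k^{-1}\nabla\phi_k=-\operatorname{Im}I_k,\qquad I_k(x)=\int_{\mathbb S}\omega\,e^{ikx\cdot\omega}f_k(\omega)\,d\omega.$$
If $|(k\partial_k)^mH|\le H_0$ on $[\lambda,2\lambda]$ for $m\le2$, the trivial bound and two summations by parts give
$$\Big|\sum_{k\in\Lambda}\beta(k/\lambda)H(k)e^{\pm ikt}\Big|\le CH_0\,\lambda\,\varpi(t). \tag{17}$$

For $x=(x',0)$, use $\omega'$ as a coordinate on $\mathcal C$. On $e^{ikx'\cdot\omega'}$ the operator $k\partial_k$ acts as $\omega'\cdot\nabla_{\omega'}$. Integrating by parts at most $d+2$ times and using (16) gives
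$$|(k\partial_k)^mI_k(x',0)|\le Ch^{-(d+2)/2}(1+\lambda|x'|)^{-d}\qquad(m\le2).$$
With (17), this proves (d).

In case (e), put $x=(1+\mu(\theta))\theta$. We have $1-\theta\cdot\omega\le2s(\theta)+2s(\omega)$ and $|\mu(\theta)|\le Cs(\theta)$. Hence
$$k|x\cdot\omega-1|\le C\lambda^{3\epsilon/2}(1+\sigma(\omega)).$$
By (16), $|(k\partial_k)^m(e^{-ik}I_k(x))|\le C\lambda^{3\epsilon}h^{n/2}$ for $m\le2$. Since $e^{ik}$ is constant on $\Lambda$, (17) proves (e). ∎

### 6.3. The domains

Let $\mathbf n=(0,\dots,0,1)$ and $x_0=2\mathbf n$. For $x=(x',x_d)$, write $x^*=(-x',x_d)$.

Take a smooth open obstacle $\mathcal O_0\subset B(x_0,\sqrt3)$ that is strictly star-shaped about $x_0$, is disjoint from the unit ball, and coincides with $\{|x|>1\}$ near $\mathbf n$. To obtain one, prescribe its radial function about $x_0$. In directions near $-\mathbf n$, use the distance from $x_0$ to the unit sphere along the ray, and interpolate with a cutoff to the constant $1/2$.

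Choose a cap $\mathcal C_0\subset\{\theta_d>1/2\}$ centred at $\mathbf n$ and a number $\ell\in(0,1/4)$ such that, in the sector
$$\{r\theta:\theta\in\mathcal C_0,\ 0\le r\le1+3\ell\},$$
the obstacle is exactly $\{r>1\}$. In a fixed compact subset of the interior of $\mathcal C_0$, choose closed caps $\mathcal C_j$, $j\ge1$, so that all the $\mathcal C_j$ and $\mathcal C_j^*$ are pairwise disjoint.

Apply Section 6.2 to $\mathcal C_j$ with $\epsilon_j=1/(j+2)$ and a fixed $\beta$. Take $\alpha_j=1-\epsilon_j$ in case (A), and $\alpha_j=\epsilon_j$ in case (B). Choose $\lambda_j\ge j$ so large that:

* Lemma 8 applies;
* its constants, and those in the bounds for $\|\phi_k\|_{C^l}$ with $l\le4$, are at most $\lambda_j^{\epsilon_j}$;
* the profile $\mu_j$ satisfies $\|\mu_j\|_{C^{j+2}}\le\epsilon_*2^{-j}$, for a fixed small $\epsilon_*\in(0,\ell)$.

Then $\bar\mu=\sum_j\mu_j$ is smooth and small in $C^2$. From now on, constants may depend on the final domain but not on $j$. We write $\lambda=\lambda_j$, and $k$ ranges over the corresponding set $\Lambda$.

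**Case (A).** In the sector, replace $\{r>1\}$ by $\{r>1+\bar\mu(\theta)+\bar\mu(\theta^*)\}$. For small $\epsilon_*$, the resulting obstacle $\mathcal O$ is still strictly star-shaped about $x_0$. Take a smooth bounded convex domain $\Omega_0$ with
$$\{|x|<5,\ x_d>0\}\subset\Omega_0\subset\{x_d>0\}.$$
Set $\Omega=\Omega_0\setminus\overline{\mathcal O}$ and $\Gamma_0=\partial\Omega_0$. Then (M) holds. Define
$$\Phi_k(x)=\zeta(|x|)\big(\phi_k(x)-\phi_k(x^*)\big),$$
where $\zeta$ is smooth, equals $1$ on $[0,1+\ell]$, and vanishes on $[1+2\ell,\infty)$.

Since $\phi_k$ is even, $\Phi_k$ vanishes on $\{x_d=0\}$, and hence on $\Gamma_0$. On $\partial\mathcal O$ it is controlled by Lemma 8(a),(b). Points of $\Omega$ where $\zeta$ varies have directions outside $\pm\mathcal C_0$, so Lemma 8(a) controls $(\Delta+k^2)\Phi_k$.

**Case (B).** Set
$$\Omega=\{r\theta:0\le r<1+\bar\mu(\theta)+\bar\mu(-\theta)\},\qquad\Gamma_0=\Gamma,\qquad\Phi_k=\phi_k.$$
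For small $\epsilon_*$, this domain is convex with positive principal curvatures. The boundary values of $\Phi_k$ are controlled by Lemma 8(a),(b) and evenness.

In both cases, for large $j$,
$$\|\Phi_k\|_{L^2(\Gamma)}+\|(\Delta+k^2)\Phi_k\|_{L^2(\Omega)}\le\lambda^{2-30d},\qquad\|\Phi_k\|_{H^4(\Gamma)}\le\lambda^5.$$

### 6.4. The free solutions

Interpolation gives $\|\Phi_k\|_{H^2(\Gamma)}\le C\lambda^{7/2-15d}$. Therefore $\psi_k=\Phi_k-D(\Phi_k|_\Gamma)$ belongs to $H^2\cap H^1_0$ and satisfies
$$\|\psi_k-\Phi_k\|_{H^2(\Omega)}+\|(A-k^2)\psi_k\|_{L^2}\le C\lambda^{-10d}. \tag{18}$$
For distinct $k,k'\in\Lambda$ we have $|k^2-k'^2|\ge\lambda$. Also $\|\psi_k\|_{L^2}\le\lambda$. Self-adjointness of $A$ and (18) then give $(\psi_k,\psi_{k'})_{L^2}=O(\lambda^{-10d})$.

Lemma 8(c) gives $\|\psi_k\|_{L^2}^2\ge\lambda^{-n+(\alpha_j-1)n/2-o(1)}$. In case (A), the reflected beam is negligible on the region of integration, by Lemma 8(a).

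Set $v=\sum_{k\in\Lambda}\beta(k/\lambda)\psi_k$. The cross terms are negligible, so
$$
\|v\|_{L^2}^2\asymp\sum_{k\in\Lambda}\beta(k/\lambda)^2\|\psi_k\|_{L^2}^2\ge\lambda^{1-n+(\alpha_j-1)n/2-o(1)}. \tag{19}
$$
The same computation and (18) give $\|Av\|_{L^2}\le C\lambda^2\|v\|_{L^2}$. Thus $w_j=v/\|v\|_{L^2}$ satisfies $\|w_j\|_{H^1_0}\le C\lambda$.

Let $U$ be the free solution with data $(v,0)$, and put
$$\tilde U=\sum_{k\in\Lambda}\beta(k/\lambda)\cos(kt)\,\psi_k.$$
By (18) and Duhamel's formula, $\|U_t-\tilde U_t\|_{L^2}\le Ct\lambda^{1-10d}$. Moreover, (18) and $D^*A=-\partial_\nu$ give
$$k^2D^*\psi_k=-\partial_\nu\Phi_k+O_{L^2(\Gamma)}(\lambda^{-10d}).$$
Hence, for $0\le t\le\lambda^d+1$,
$$
D^*U_t=\sum_{k\in\Lambda}\beta(k/\lambda)\,\frac{\sin kt}k\,\partial_\nu\Phi_k+O_{L^2(\Gamma)}(\lambda^{-8d}). \tag{20}
$$
On any interval of length one, $\|\varpi\|_{L^p}\le C\lambda^{-1/p}$.

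**Case (A).** On $\Gamma_0$, the sum in (20) is supported in $\{x_d=0\}$ and is bounded by $|P(t,x)|+|P(t,x^*)|$. Lemma 8(d) and (19) give
$$\|D^*U_t\|_{L^p((t,t+1)\times\Gamma_0)}\le\lambda^{1-d/p+o(1)},\qquad\|v\|_{L^2}\ge\lambda^{1-d/2-o(1)}.$$
Dividing proves (11) with $\delta=d$.

**Case (B).** The sum in (20) is bounded by $|P|$, which is even in $x$. By Lemma 8(a), it is negligible outside the directions $\pm\Theta$. These directions cover a part of $\Gamma$ of area $\lambda^{-n/2+o(1)}$. Lemma 8(e) and (19) give
$$\|D^*U_t\|_{L^p((t,t+1)\times\Gamma)}\le\lambda^{1-n/2-(1+n/2)/p+o(1)},\qquad\|v\|_{L^2}\ge\lambda^{1/2-3n/4-o(1)}.$$
Dividing proves (11) with $\delta=1+n/2=(d+1)/2$. This completes the proof of Proposition 6, and hence of Theorem 3. ∎
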